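\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mix}{\mathrm{mix}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}

\begin{document}

\title{Positive partial Ricci curvature of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

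\begin{abstract}
We determine all foliations of closed manifolds that admit a Riemannian metric with minimal leaves and positive partial Ricci curvature.
For totally geodesic foliations with leaves of subexponential growth, we solve the same problem with the leaf metric and the orthogonal distribution prescribed: the only obstruction is a leaf along which the integrability tensor of this distribution vanishes.
In dimension one, this characterizes the vector fields that are geodesic for a metric with positive sectional curvature on all planes containing them.
\end{abstract}

\keywords{Partial Ricci curvature, totally geodesic foliations, taut foliations, geodesic vector fields.}
\subjclass[2020]{53C12, 53C21, 53C20}

\maketitle

\section{Introduction}

The behavior of nearby leaves of a foliation is governed by the curvature of mixed planes, which are spanned by a tangent vector and a normal vector.
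When the leaves are minimal, the part of this curvature that enters the Jacobi equation is the partial Ricci curvature.
It is natural to ask which foliations allow it to be positive.

\begin{definition}
Let $\cF$ be a smooth foliation of dimension $p\geq1$ and codimension $n\geq1$ on a Riemannian manifold $(M,g)$. Let $\cH=T\cF^\perp$, and let $\xi_1,\dots,\xi_p$ be a local orthonormal frame of $T\cF$.
\begin{enumerate}
\item The \emph{partial Ricci curvature} is the quadratic form
$$r^g(Y)=\sum_{a=1}^p g\bigl(R(Y,\xi_a)\xi_a,Y\bigr),\qquad Y\in\cH.$$
Its trace $S^g_{\mix}$ is the \emph{mixed scalar curvature}.
\item The \emph{integrability tensor} of $\cH$ is
$$\Omega_\xi(Y,Z)=-g([Y,Z],\xi),\qquad \xi\in T\cF,\quad Y,Z\in\Gamma(\cH).$$
\item A metric is \emph{compatible} with $g$ if it induces the same metric on the leaves and has the same orthogonal distribution $\cH$.
\end{enumerate}
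\end{definition}

Passing to a compatible metric preserves $\Omega$, and minimal or totally geodesic leaves remain so.
A foliation is called \emph{taut} if its leaves are minimal for some metric. Tautness was characterized by Rummler and Sullivan \cite{Rum79,Sul79}.

Ferus \cite{Fer70} showed that if the leaves are complete and totally geodesic, and all mixed planes have the same positive curvature, then $p$ is less than the Radon--Hurwitz number of $n$.
Toponogov asked what remains of this theorem when the curvature is merely positive (see \cite{Rov98,RW21}).
The resulting existence problems have been studied by Rovenski and his collaborators.
For $S_{\mix}$, Rovenski--Zelenko \cite{RZ13,RZ15} treated totally geodesic and minimal foliations by conformal changes along $\cH$.
For the tensor $r^g$, Rovenski introduced the partial Ricci flow \cite{Rov14}, whose convergence is known under additional nondegeneracy and symmetry assumptions (see \cite{RW21}).
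We consider the general question behind this work.

\begin{problem}\label{Problem}
Which minimal, and which totally geodesic, foliations of closed manifolds can be given positive partial Ricci curvature?
\end{problem}

Our first result answers Problem~\ref{Problem} for minimal foliations of every dimension and codimension.

\begin{theorem}[=Theorem~\ref{Thm A'}]\label{Thm A}
A foliation $\cF$ of a closed manifold admits a metric with minimal leaves and positive partial Ricci curvature if and only if one of the following holds:
\begin{enumerate}
\item $p\geq2$, $n\geq2$, and $\cF$ is taut;
\item $p=1$, and the leaves are geodesics of some metric whose tensor $\Omega$ has no zero.
\end{enumerate}
\end{theorem}

In case (1) the proof changes the distribution $\cH$.
Totally geodesic foliations allow much less freedom, and for them our second result keeps both $\cH$ and the leaf metric fixed.
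Compact leaves count as leaves of subexponential growth.

\begin{theorem}[=Theorem~\ref{Thm B'}]\label{Thm B}
Let $\cF$ be a totally geodesic foliation of a closed Riemannian manifold. Consider the following statements:
\begin{enumerate}
\item There is no leaf along which $\Omega$ vanishes identically.
\item Some compatible metric has positive partial Ricci curvature.
\item Some compatible metric has positive mixed scalar curvature.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If the leaves have subexponential volume growth, the three statements are equivalent.
\end{theorem}

\textit{Remark}. If no nonzero vector of $\cH$ lies in the kernel of all the forms $\Omega_\xi$, then (2) is obtained by shrinking the metric on $\cH$.
Theorem~\ref{Thm B} needs no assumption on the rank of $\Omega$: one nonzero bracket at one point of each leaf gives positivity in all normal directions at all points.

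\medskip

For $p=1$ the partial Ricci curvature is a sectional curvature, and we obtain the exact obstruction in the one-dimensional case of Toponogov's problem.

\begin{theorem}[=Theorem~\ref{Thm C'}]\label{Thm C}
For a nowhere vanishing vector field $\xi$ on a closed manifold of dimension at least two, the following are equivalent:
\begin{enumerate}
\item There is a metric for which $\xi$ is a geodesic unit vector field and every plane containing $\xi$ has positive sectional curvature.
\item There is a $1$-form $\vartheta$ such that $\vartheta(\xi)=1$, $\iota_\xi d\vartheta=0$, and $d\vartheta$ has no zero.
\end{enumerate}
\end{theorem}

\textit{Remark}. The first two conditions in (2) are the classical conditions for $\xi$ to be geodesible (see \cite{Sul78}).
The parity of $n$, which matters in Ferus' theorem, plays no role.
The closest earlier construction is Rovenski's local example of odd codimension near a closed geodesic \cite{Rov98}.

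\medskip

\textit{Remark}. Two questions are not settled here.
Theorem~\ref{Thm B} does not decide the case in which there are leaves with $\Omega\equiv0$ and all of them have exponential growth.
Also, for mixed \emph{sectional} curvature with $p\geq2$ we prove only a necessary condition (Proposition~\ref{Prop:fat}).

\medskip

Section~\ref{Sec:Pre} contains the curvature formula and the obstructions.
In Section~\ref{Sec:Construction} we solve the differential inequality on which all the existence statements depend.
Theorems~\ref{Thm B} and \ref{Thm C} are proved in Section~\ref{Sec:TG}, and Theorem~\ref{Thm A} in Section~\ref{Sec:Minimal}.

\section{Preliminaries and two obstructions}\label{Sec:Pre}

\subsection{Curvature of minimal foliations}

Write $g_\cF$ for the metric on the leaves.
When applied to functions, $d$, $\nabla$ and $\Delta=\tr\nabla d$ are taken along the leaves.

Identify $\cH$ with $E=TM/T\cF$, and write $g=g_\cF\oplus h$.
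The Bott connection $D_\xi Y=[\xi,Y]^\cH$ on $E$ is flat along the leaves.
A local section $Y$ of $\cH$ is \emph{basic} if $DY=0$. Its local flow then maps plaques to plaques.
The shape operator $A_Y$ of the leaves is determined by
\begin{equation}\label{eq:shape}
g_\cF(A_Y\,\cdot,\cdot)=-\tfrac12L_Yg_\cF\qquad\text{for basic }Y.
\end{equation}
In particular, it does not depend on $h$.

For a section $T$ of $T^*\cF\otimes E^*\otimes E^*$ and $Y\in E$, let $T(Y)\in T^*\cF\otimes E^*$ be the form $(\xi,Z)\mapsto T_\xi(Y,Z)$.
Put $\Delta h=\sum_aD^2_{\xi_a,\xi_a}h$ and define
\begin{equation}\label{eq:operator}
\cR(h,\Omega)(Y):=-\tfrac12(\Delta h)(Y,Y)+\tfrac14\bigl|(Dh+\Omega)(Y)\bigr|_h^2,
\end{equation}
where the norm is induced by $g_\cF$ and $h$. For a constant $N>0$ we have
\begin{equation}\label{eq:scaling}
\cR(N^{-1}h,\Omega)=N^{-1}\cR(h,N\Omega).
\end{equation}
The next lemma expresses standard formulas (cf. \cite{RW21}) in this notation.

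\begin{lemma}\label{Lem:curvature}
If the leaves are minimal, then
\begin{equation}\label{eq:Ricci}
r^g(Y)=\cR(h,\Omega)(Y)-|A_Y|^2.
\end{equation}
If $X$ is the section of $T\cF$ defined by $g(X,\xi)=\frac12\tr_h(D_\xi h)$, then
\begin{equation}\label{eq:scalar}
S^g_{\mix}=-\dv_\cF X-\tfrac14|Dh|_h^2+\tfrac14|\Omega|_h^2-|A|_h^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y,Z$ be basic and let $\xi$ be tangent to $\cF$. Since $[\xi,Y]$ and $[\xi,Z]$ are tangent to $\cF$, the Koszul formula gives
\begin{equation}\label{eq:Koszul}
2g(\nabla_\xi Y,Z)=(D_\xi h)(Y,Z)+\Omega_\xi(Y,Z).
\end{equation}
The flow of $Y$ deforms a plaque through minimal submanifolds, so $Y$ satisfies the Jacobi equation \cite{Sim68}. Pairing that equation with $Y$ gives
$$\tfrac12\Delta|Y|^2=|\nabla^\perp Y|^2-r^g(Y)-|A_Y|^2.$$
As $\Delta|Y|^2=(\Delta h)(Y,Y)$, this and \eqref{eq:Koszul} prove \eqref{eq:Ricci}.

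Now take the trace. We have $\dv_\cF X=\frac12\tr_h\Delta h-\frac12|Dh|_h^2$, and the symmetric form $D_\xi h$ is orthogonal to the skew form $\Omega_\xi$. This yields \eqref{eq:scalar}.
\end{proof}

\subsection{An obstruction to positive mixed scalar curvature}

Formula \eqref{eq:scalar} is a form of Walczak's formula \cite{Wal90}. It has the following consequence.

\begin{proposition}\label{Prop:obstruction}
Let $M$ be closed. Suppose that the leaves of $\cF$ are minimal and that $S^g_{\mix}>0$. Then $n\geq2$, and every leaf along which $\Omega$ vanishes identically has exponential volume growth.
\end{proposition}

\begin{proof}
Suppose that $n=1$, and let $\nu$ be a local unit normal. Then $\Omega=0$ and $\frac14|Dh|_h^2=|X|^2=g(\nabla_\nu X,\nu)$.
Hence \eqref{eq:scalar} reads $S^g_{\mix}=-\dv_MX-|A|_h^2$, and integration over $M$ gives a contradiction.

Next let $\Omega=0$ along a leaf $L$. By \eqref{eq:scalar} and the compactness of $M$, there are $c,C>0$ with $-\dv_\cF X\geq c$ and $|X|\leq C$ on $L$.
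Let $\varrho$ be the distance from a fixed point of the complete manifold $L$, and let $V(t)$ be the volume of $\{\varrho\leq t\}$.
Integrating against the function $\min\{1,\max\{0,t+1-\varrho\}\}$, we get
$$cV(t)\leq C\bigl(V(t+1)-V(t)\bigr).$$
Thus $V(t+1)\geq(1+c/C)V(t)$ for every $t>0$.
\end{proof}

\subsection{An obstruction to positive mixed sectional curvature}

The following proposition is not needed later. It shows that for $p\geq2$ positive mixed sectional curvature demands more of $\Omega$ than Theorem~\ref{Thm B} does.
The vector it produces is fat in the sense of Weinstein \cite{Wei80}. Speran\c{c}a \cite{Spe18} proved an analogous statement for Riemannian foliations.

\begin{proposition}\label{Prop:fat}
Let $\cF$ be a fibration with compact totally geodesic fibers, and suppose that all mixed planes have positive curvature.
Then at some point of each fiber there is $Y\in\cH$ such that the map $\xi\mapsto\Omega_\xi(Y,\cdot)$ is injective.
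\end{proposition}

\begin{proof}
Basic fields are Jacobi fields along the geodesics of a fiber. Hence \eqref{eq:Koszul} gives
$$g\bigl(R(Y,\xi)\xi,Y\bigr)=-\tfrac12(D^2_{\xi,\xi}h)(Y,Y)+\tfrac14\bigl|(D_\xi h+\Omega_\xi)(Y,\cdot)\bigr|_h^2 .$$
Take a $D$-parallel section $\eta\neq0$ of $E^*$ along the fiber, and let $Y$ be its $h$-dual.
If $\xi\neq0$ and $\Omega_\xi(Y,\cdot)=0$ at some point, then differentiating $h^{-1}$ twice gives
\begin{align*}
\tfrac12\bigl(\nabla d|\eta|_h^2\bigr)(\xi,\xi)
&=-\tfrac12(D^2_{\xi,\xi}h)(Y,Y)+|(D_\xi h)(Y,\cdot)|_h^2\\
&=g\bigl(R(Y,\xi)\xi,Y\bigr)+\tfrac34|(D_\xi h)(Y,\cdot)|_h^2>0.
\end{align*}
This cannot happen at a maximum point of $|\eta|_h^2$.
\end{proof}

\section{Construction of the transverse metric}\label{Sec:Construction}

In this section, $M$ is a closed manifold with a foliation $\cF$ and a leaf metric $g_\cF$, and $E$ is an arbitrary real vector bundle with a connection $D$ along the leaves.
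Formula \eqref{eq:operator} defines $\cR(h,\Omega)$ for every metric $h$ on $E$ and every section $\Omega$ of $T^*\cF\otimes\Lambda^2E^*$.
We say that $\Omega$ is \emph{of finite type} if there is no point at which it vanishes to infinite order along the leaf.

\begin{proposition}\label{Prop:main}
Let $\Omega$ and $\Psi$ be smooth sections of $T^*\cF\otimes\Lambda^2E^*$, with $\Omega$ of finite type, and let $Q$ be a smooth quadratic form on $E$.
Then for every sufficiently large $N$ there is a smooth metric $h_N$ on $E$ such that
$$\cR(h_N,N\Omega+\Psi)>Q\quad\text{on }M.$$
\end{proposition}

Near the zeros of $\Omega$ we use a conformal change, and compensate elsewhere for the negativity that it creates.
Conformal changes are used to redistribute Chern curvature in \cite{Yan20,QSZ26}.
Away from the zeros, we add small and rapidly rotating shears to the metric, and the gain comes from the average of a quadratic term.
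This kind of averaging goes back to Nash's spirals \cite{Nas54} and to Choquet-Bruhat's high-frequency waves \cite{Cho69}.

\subsection{A function adapted to the zero set}

\begin{lemma}\label{Lem:thin}
Let $\Omega$ be of finite type, with zero set $\Sigma$. For every $\Lambda>0$ there is $u\in C^\infty(M)$ such that $|u|\leq\frac12$ and $|du|\leq\frac12$ on $M$, and $\Delta u\geq\Lambda$ on $\Sigma$.
\end{lemma}

\begin{proof}
Fix finitely many foliated charts that cover $M$ and over which $E$ is trivial.
At each point of $\Sigma$, some leafwise partial derivative $f$, of order at least zero, of some component of $\Omega$ satisfies $f=0$ and $df\neq0$.
There are countably many such derivatives, and each set $\{f=0,\ df\neq0\}$ is $\sigma$-compact.
Hence $\Sigma$ is covered by compact sets $K_1,K_2,\dots$ with $K_i\subset\{f_i=0,\ df_i\neq0\}$.

Choose a smooth function $\chi_i\geq0$, compactly supported in the domain of $f_i$, such that $\chi_i|df_i|^2\geq\Lambda+2$ on $K_i$.
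For $0<\tau<1$ put
$$\psi_\tau(t)=\tau\sqrt{t^2+\tau^2}\quad\text{and}\quad u_i=\chi_i\,\psi_\tau(f_i).$$
We have $|\psi_\tau'|\leq\tau$, $\psi_\tau''\geq0$ and $\psi_\tau''(0)=1$. Therefore
$$|u_i|+|du_i|=O(\tau),\qquad \Delta u_i=\chi_i\psi_\tau''(f_i)|df_i|^2+O(\tau).$$
Take $\tau$, depending on $i$, so small that $|u_i|,|du_i|\leq2^{-i-1}$ and $\Delta u_i\geq-2^{-i}$ on $M$, and $\Delta u_i>\Lambda+1$ on $K_i$.
Finitely many of the open sets $\{\Delta u_i>\Lambda+1\}$ cover $\Sigma$. The sum of the corresponding $u_i$ is the required function.
\end{proof}

\subsection{Rotating shears}

\begin{proof}[Proof of Proposition~\ref{Prop:main}]
\

\medskip
\noindent\textbf{Step 1: the background metric.}

Fix a metric $h_*$ on $E$. For the function $u$ of Lemma~\ref{Lem:thin},
$$-\Delta\bigl((1-u)h_*\bigr)=(\Delta u)h_*+2D_{\nabla u}h_*-(1-u)\Delta h_*.$$
The last two terms are bounded independently of $\Lambda$. Thus, for large $\Lambda$, the metric $h_0:=(1-u)h_*$ satisfies
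\begin{equation}\label{eq:background}
-\tfrac12\Delta h_0>Q
\end{equation}
on $\Sigma$, and hence on an open neighborhood $U$ of $\Sigma$. Put $K:=M\setminus U$.

\medskip
\noindent\textbf{Step 2: the shears.}

Since $\Omega\neq0$ on $K$, near each point of $K$ there are a section $\xi$ of $T\cF$, a function $\phi$, and sections $Z_1,Z_2$ of $E$ with
$$d\phi(\xi)=1\quad\text{and}\quad\Omega_\xi(Z_1,Z_2)=1.$$
Multiply the members of a local frame of the annihilator of $Z_1,Z_2$ by a cut-off function, and use the compactness of $K$.
Allowing repetitions, we obtain such data $(\xi_j,\phi_j,Z_{j,1},Z_{j,2})$ on open sets $U_j$, $1\leq j\leq J$, together with sections $\beta_j$ of $E^*$ compactly supported in $U_j$, such that
\begin{enumerate}
\item[(a)] $\beta_j(Z_{j,1})=\beta_j(Z_{j,2})=0$;
\item[(b)] if $Y\in E|_K$ satisfies $\Omega(Y)=0$ and $\beta_j(Y)=0$ for all $j$, then $Y=0$.
\end{enumerate}
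Property (b) holds because $\Omega_\xi$ is nondegenerate on the span of $Z_1,Z_2$.

For $s=(s_1,\dots,s_J)\in\TT^J=(\mathbb R/2\pi\mathbb Z)^J$, define
\begin{gather*}
Z_j:=\cos s_j\,Z_{j,1}-\sin s_j\,Z_{j,2},\qquad \alpha_j:=\Omega_{\xi_j}(\cdot,Z_j),\\
k_j:=\alpha_j\otimes\beta_j+\beta_j\otimes\alpha_j.
\end{gather*}
A prime denotes the derivative in $s_j$. We have $\alpha_j'(Z_j)=\Omega_{\xi_j}(Z_j,Z_j')=-1$, so by (a),
\begin{equation}\label{eq:rotation}
k_j''=-k_j\quad\text{and}\quad k_j'(Y,Z_j)=-\beta_j(Y).
\end{equation}

Choose positive constants $\delta_1,\dots,\delta_J$, in this order, so small that
\begin{equation}\label{eq:cj}
c_j:=\delta_j^3|d\phi_j|^2-\tfrac12\delta_j^4|d\phi_j|^4|\xi_j|^2\bigl(|Z_{j,1}|_{h_0}^2+|Z_{j,2}|_{h_0}^2\bigr)>0
\quad\text{on }\supp\beta_j,
\end{equation}
and
\begin{equation}\label{eq:nonresonance}
\delta_j|d\phi_j|<\delta_i|d\phi_i|\quad\text{on }\supp\beta_i\cap\supp\beta_j,\quad i<j.
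\end{equation}
The quadratic form
$$G(Y):=|\Omega(Y)|_{h_0}^2+\sum_jc_j\beta_j(Y)^2$$
is nonnegative on $M$, and it is positive definite on $K$ by (b). In view of \eqref{eq:background}, we can fix $a>0$ such that
\begin{equation}\label{eq:choice}
-\tfrac12\Delta h_0+a^2G>Q\quad\text{on }M.
\end{equation}

\medskip
\noindent\textbf{Step 3: expansion in $N$.}

Let $\ell$ be a symmetric form on $E$ depending smoothly on $(x,s)\in M\times\TT^J$. It will be chosen in Step 4, independently of $N$. Set
$$h_N:=h_0+\frac aN\sum_jk_j+\frac1{N^2}\,\ell,\qquad\text{evaluated at }s_j=N\delta_j\phi_j.$$
Here each $\phi_j$ is extended smoothly to $M$ from a neighborhood of $\supp\beta_j$.
For large $N$, the form $h_N$ is a metric. Below, $D$ is applied to $k_j'$ with $s$ held fixed, and all error terms are uniform for $|Y|_{h_0}=1$.
The chain rule and \eqref{eq:rotation} give
\begin{equation}\label{eq:first}
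Dh_N=Dh_0+a\sum_j\delta_j\,d\phi_j\otimes k_j'+O(N^{-1})
\end{equation}
and
\begin{equation}\label{eq:second}
\begin{aligned}
-\tfrac12(\Delta h_N)(Y,Y)={}&-\tfrac12(\Delta h_0)(Y,Y)+aN\sum_j\delta_j^2|d\phi_j|^2\alpha_j(Y)\beta_j(Y)\\
&+aB(Y,Y)-\tfrac12(\Box\ell)(Y,Y)+O(N^{-1}),
\end{aligned}
\end{equation}
where
$$B:=-\sum_j\delta_j\Bigl(\tfrac12(\Delta\phi_j)k_j'+D_{\nabla\phi_j}k_j'\Bigr),\qquad
\Box:=\sum_{i,j}\delta_i\delta_j\langle d\phi_i,d\phi_j\rangle\frac{\partial^2}{\partial s_i\partial s_j}.$$

For $T\in T^*\cF\otimes E^*$ and $W\in T\cF\otimes E$, we have
$$\tfrac14|T|_{h_N}^2\geq\langle T,W\rangle-|W|_{h_N}^2.$$
We apply this with $T=(Dh_N+N\Omega+\Psi)(Y)$ and
$$W=a\,w(Y)+\frac{a^2}N\,\Omega(Y)^\sharp,\qquad
w(Y):=-\sum_j\delta_j^2|d\phi_j|^2\beta_j(Y)\,\xi_j\otimes Z_j,$$
where $\sharp$ is defined by $g_\cF$ and $h_0$. By the definition of $\alpha_j$,
$$\langle N\Omega(Y),W\rangle=-aN\sum_j\delta_j^2|d\phi_j|^2\alpha_j(Y)\beta_j(Y)+a^2|\Omega(Y)|_{h_0}^2.$$
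The first term on the right cancels the term of order $N$ in \eqref{eq:second}. Using \eqref{eq:first}, we obtain
\begin{equation}\label{eq:expansion}
\cR(h_N,N\Omega+\Psi)\geq-\tfrac12\Delta h_0+P-\tfrac12\Box\ell-O(N^{-1})h_0,
\end{equation}
where $P$ is the following quadratic form, which depends on $(x,s)$ but not on $N$ or $\ell$:
\begin{align*}
P(Y):={}&aB(Y,Y)+a\bigl\langle(Dh_0+\Psi)(Y),w(Y)\bigr\rangle+a^2|\Omega(Y)|_{h_0}^2\\
&+a^2\sum_i\delta_i\bigl\langle(d\phi_i\otimes k_i')(Y),w(Y)\bigr\rangle-a^2|w(Y)|_{h_0}^2.
\end{align*}

\medskip
\noindent\textbf{Step 4: averaging and the choice of $\ell$.}

We first average $P$ over $s\in\TT^J$.
The first two terms have mean zero, and so do all products involving two different indices.
By $d\phi_j(\xi_j)=1$ and \eqref{eq:rotation}, the products with equal indices in the fourth term add up to
$$a^2\sum_j\delta_j^3|d\phi_j|^2\beta_j(Y)^2.$$
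The mean of $|Z_j|_{h_0}^2$ is $\frac12(|Z_{j,1}|_{h_0}^2+|Z_{j,2}|_{h_0}^2)$. Comparing with \eqref{eq:cj}, we see that the mean of $P$ is $a^2G$.

We can therefore write
$$P=a^2G+\sum_mP_m\,e^{\sqrt{-1}\,m\cdot s},\qquad P_{-m}=\overline{P_m},$$
where $m$ runs over the vectors $\pm e_j$, $\pm2e_j$ and $\pm e_i\pm e_j$ ($i<j$) of $\mathbb Z^J$.
The smooth coefficient $P_m$ is supported in $\supp\beta_j$ whenever $m_j\neq0$.
Put $\Phi_m:=\sum_jm_j\delta_j\phi_j$. Since $d\phi_j\neq0$ on $\supp\beta_j$, condition \eqref{eq:nonresonance} shows that $d\Phi_m\neq0$ on $\supp P_m$. Hence
$$\ell:=-2\sum_m\frac{P_m}{|d\Phi_m|^2}\,e^{\sqrt{-1}\,m\cdot s}$$
is smooth and real, and $\frac12\Box\ell=P-a^2G$. With this choice, \eqref{eq:expansion} becomes
$$\cR(h_N,N\Omega+\Psi)\geq-\tfrac12\Delta h_0+a^2G-O(N^{-1})h_0.$$
The proposition now follows from \eqref{eq:choice} and the compactness of $M$.
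\end{proof}

\subsection{Local parameters}

In Section~\ref{Sec:Minimal} the data will depend on angles that are defined only locally.
Let $V_1,\dots,V_I$ be open subsets of $M$. Foliate $M\times\TT^I$ by the submanifolds $L\times\{\theta\}$, where $L$ is a leaf of $\cF$, and pull back $g_\cF$, $E$ and $D$.
We call a tensor on $M\times\TT^I$ \emph{admissible} if, for each $i$, it is independent of $\theta_i$ over the complement of some compact subset of $V_i$.

\begin{lemma}\label{Lem:parameters}
If Proposition~\ref{Prop:main} is applied on $M\times\TT^I$ to admissible tensors $\Omega$, $\Psi$ and $Q$, then $h_N$ can be chosen admissible.
\end{lemma}

\begin{proof}
Choose compact sets $C_i\subset V_i$ that serve for $\Omega$, $\Psi$ and $Q$, and take $h_*$ independent of $\theta$.
For $x\in M$ let $I(x)=\{i\mid x\in C_i\}$.
Choose a neighborhood $O_x$ of $x$ that is relatively compact in $V_i$ for $i\in I(x)$ and disjoint from $C_i$ for $i\notin I(x)$.
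Over $O_x$, the tensor $\Omega$ depends only on the angles $\theta_i$ with $i\in I(x)$.

It follows that each local datum in Lemma~\ref{Lem:thin} and in Step 2, including the cut-off functions and the extensions of the $\phi_j$, can be chosen over some $O_x$ and independent of the remaining angles.
Since these angles range over a compact torus, the supports are still compact.
The metric $h_N$ is built from finitely many such data by pointwise operations and leafwise derivatives, so it is admissible.
\end{proof}

\section{Totally geodesic foliations and geodesic vector fields}\label{Sec:TG}

We need the following well-known property of the integrability tensor.

\begin{lemma}\label{Lem:Killing}
Let $\cF$ be totally geodesic. If $\Omega$ and its first leafwise derivatives vanish at a point, then $\Omega$ vanishes along the leaf through that point.
\end{lemma}

\begin{proof}
In a foliated chart, let $Y,Z\in\Gamma(\cH)$ be the lifts of two transverse coordinate fields. They are basic, and $[Y,Z]$ is tangent to $\cF$.
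By \eqref{eq:shape}, the flows of $Y$ and $Z$ preserve $g_\cF$. So $[Y,Z]$ is a Killing field on each plaque.
A Killing field on a connected manifold is determined by its $1$-jet at one point.
Thus the set where $\Omega$ has zero leafwise $1$-jet is open and closed in each leaf.
\end{proof}

\begin{theorem}[=Theorem~\ref{Thm B}]\label{Thm B'}
Let $\cF$ be a totally geodesic foliation of a closed Riemannian manifold. Consider the following statements:
\begin{enumerate}
\item There is no leaf along which $\Omega$ vanishes identically.
\item Some compatible metric has positive partial Ricci curvature.
\item Some compatible metric has positive mixed scalar curvature.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If the leaves have subexponential volume growth, the three statements are equivalent.
\end{theorem}

\begin{proof}
Assume (1). By Lemma~\ref{Lem:Killing}, $\Omega$ is of finite type.
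Proposition~\ref{Prop:main}, with $\Psi=0$ and $Q=0$, gives $N$ and $h_N$ such that $\cR(h_N,N\Omega)>0$.
The metric $\widetilde g=g_\cF\oplus N^{-1}h_N$ is compatible with $g$ and has $A=0$. By \eqref{eq:scaling} and \eqref{eq:Ricci},
$$r^{\widetilde g}=N^{-1}\cR(h_N,N\Omega)>0.$$
This proves (2). Taking the trace shows that (2) implies (3).
Under the growth assumption, (3) implies (1) by Proposition~\ref{Prop:obstruction}.
\end{proof}

\begin{corollary}\label{Cor:one}
A foliation of a closed Riemannian manifold by geodesics has a compatible metric of positive partial Ricci curvature if and only if $\Omega$ has no zero.
\end{corollary}

\begin{proof}
The leaves have at most linear growth.
A Killing field on an interval has constant length, so the proof of Lemma~\ref{Lem:Killing} shows that the zero set of $\Omega$ is a union of leaves.
Now apply Theorem~\ref{Thm B'}.
\end{proof}

\begin{theorem}[=Theorem~\ref{Thm C}]\label{Thm C'}
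For a nowhere vanishing vector field $\xi$ on a closed manifold of dimension at least two, the following are equivalent:
\begin{enumerate}
\item There is a metric for which $\xi$ is a geodesic unit vector field and every plane containing $\xi$ has positive sectional curvature.
\item There is a $1$-form $\vartheta$ such that $\vartheta(\xi)=1$, $\iota_\xi d\vartheta=0$, and $d\vartheta$ has no zero.
\end{enumerate}
\end{theorem}

\begin{proof}
The metrics for which $\xi$ has unit length are the metrics $\vartheta^2\oplus h$, where $\vartheta(\xi)=1$ and $h$ is a metric on $\cH=\ker\vartheta$.
For such a metric, $\nabla_\xi\xi$ is dual to $\iota_\xi d\vartheta$, and $\Omega_\xi=d\vartheta|_\cH$.
Moreover, for a unit vector $Y\in\cH$, the number $r^g(Y)$ is the curvature of the plane spanned by $\xi$ and $Y$.
The theorem therefore follows from Corollary~\ref{Cor:one}.
\end{proof}

We give one application in each direction.

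\begin{corollary}
\
\begin{enumerate}
\item The generator of any principal circle bundle over a closed orientable manifold of dimension $n\geq3$ satisfies the conditions of Theorem~\ref{Thm C'}.
\item If $\xi$ satisfies these conditions, then the eigenvalues $\lambda_1,\dots,\lambda_n$ of the linearized return map of any closed orbit satisfy $\lambda_i\lambda_j=1$ for some $i\neq j$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $F$ be the curvature of a connection. It is enough to find a $1$-form $\gamma$ on the base such that $F+d\gamma$ has no zero.
For $n\geq4$ we have $\binom n2>n$, so a generic $\gamma$ works by jet transversality.
For $n=3$, take a large multiple of a contact form, which exists by \cite{Mar71}.

(2) The linearized return map preserves the nonzero $2$-form $d\vartheta|_\cH$. Hence its second exterior power has the eigenvalue $1$.
\end{proof}

\section{A classification theorem for minimal foliations}\label{Sec:Minimal}

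If the leaves are only minimal, the term $|A_Y|^2$ in \eqref{eq:Ricci} prevents us from using the rescaling \eqref{eq:scaling} as before.
Instead, we enlarge $\Omega$ by making $\cH$ oscillate in directions transverse to the leaves. This keeps $A$ bounded.

\begin{theorem}[=Theorem~\ref{Thm A}]\label{Thm A'}
A foliation $\cF$ of a closed manifold admits a metric with minimal leaves and positive partial Ricci curvature if and only if one of the following holds:
\begin{enumerate}
\item $p\geq2$, $n\geq2$, and $\cF$ is taut;
\item $p=1$, and the leaves are geodesics of some metric whose tensor $\Omega$ has no zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Minimal curves are geodesics, so the case $p=1$ follows from Corollary~\ref{Cor:one}.
For $p\geq2$, condition (1) is necessary by Proposition~\ref{Prop:obstruction}.
Now assume (1), and fix a metric with minimal leaves. We keep its leaf metric $g_\cF$, and we write $\overline Y\in\cH$ for the lift of $Y\in E$.

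\medskip
\noindent\textbf{Step 1: a family of tensors of finite type.}

Choose foliated charts $V_1,\dots,V_I$, with leaf coordinates $x^i_1,\dots,x^i_p$ and transverse coordinates $y^i_1,\dots,y^i_n$, and open sets $V_i'\Subset V_i$ covering $M$.
Let $\chi_i\in C_c^\infty(V_i)$ be equal to $1$ on $V_i'$, and let $\mu_i|dx^i|$ be the volume density of the leaves in $V_i$.
For $f\in C_c^\infty(V_i)$, the field
$$\zeta_f:=\mu_i^{-1}\Bigl(\frac{\partial f}{\partial x^i_2}\frac{\partial}{\partial x^i_1}-\frac{\partial f}{\partial x^i_1}\frac{\partial}{\partial x^i_2}\Bigr)$$
is divergence free on every leaf.

Put $m:=\dim M+I$. Let $S_i$ be the space of fields $\zeta_f$ with $f=\chi_i\,q(x^i_1)$, where $q$ is a polynomial of degree at most $m+1$ with $q(0)=0$.
On $V_i'$ we have $\zeta_f=-\mu_i^{-1}q'(x^i_1)\,\partial/\partial x^i_2$.
So $\dim S_i=m+1$, and an element of $S_i$ is determined by its leafwise $m$-jet at any point of $V_i'$.

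For $(\zeta_i,\eta_i)_i\in S:=\prod_i(S_i\times S_i)$ and $\theta\in\TT^I$, define
$$\Omega^\theta_\xi:=-\sum_ig_\cF(\cos\theta_i\,\zeta_i+\sin\theta_i\,\eta_i,\ \xi)\,dy^i_1\wedge dy^i_2.$$
For fixed $(x,\theta)$, the leafwise $m$-jet of $\Omega^\theta$ at $x$ is a linear function on $S$ of rank at least $m+1$.
Hence the subset of $M\times\TT^I\times S$ where this jet vanishes lies in a countable union of submanifolds of codimension $m+1$.
Since $\dim(M\times\TT^I)=m$, its projection to $S$ has measure zero.
Fix $(\zeta_i,\eta_i)_i$ outside this projection. Then $\Omega^\theta$ is of finite type on $M\times\TT^I$.

\medskip
\noindent\textbf{Step 2: the oscillating distribution.}

For $\theta\in\TT^I$, define $\sigma^\theta\colon E\to T\cF$ and a complement $\cH^\theta$ of $T\cF$ by
$$\sigma^\theta:=\sum_i(\sin\theta_i\,\zeta_i-\cos\theta_i\,\eta_i)\otimes dy^i_2,\qquad
\cH^\theta:=\{\overline Y+\sigma^\theta Y\mid Y\in E\}.$$
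Let $\Psi^\theta$ and $A^\theta$ be the integrability tensor and the shape operator determined by $g_\cF$ and $\cH^\theta$, regarded as tensors on $E$.
If $DY=0$, then the functions $dy_2^i(Y)$ are constant on plaques, so $\sigma^\theta Y$ is divergence free on the leaves.
By \eqref{eq:shape}, $\tr A^\theta_Y=\tr A_Y=0$.

Now substitute $\theta_i=Ny^i_1$. This substitution makes sense in every admissible tensor, and it commutes with leafwise derivatives.
It turns $\cH^\theta$ into a smooth complement $\cH_N$ of $T\cF$.
Formula \eqref{eq:shape} involves only leafwise derivatives of $\sigma^\theta Y$, so the shape operator for $\cH_N$ is $A^\theta$.

To find the integrability tensor, let $Y,Z$ be $D$-parallel sections of $E$.
The bracket of their lifts to $\cH_N$ is the bracket computed with $\theta$ held fixed, plus the terms in which $\theta$ is differentiated.
These extra terms are tangent to $\cF$ and equal
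\begin{multline*}
N\sum_i\Bigl(dy^i_1(Y)\,\frac{\partial\sigma^\theta}{\partial\theta_i}Z-dy^i_1(Z)\,\frac{\partial\sigma^\theta}{\partial\theta_i}Y\Bigr)\\
=N\sum_i(dy^i_1\wedge dy^i_2)(Y,Z)\,(\cos\theta_i\,\zeta_i+\sin\theta_i\,\eta_i).
\end{multline*}
So the integrability tensor of $\cH_N$ is $N\Omega^\theta+\Psi^\theta$, evaluated at $\theta_i=Ny^i_1$.

\medskip
\noindent\textbf{Step 3: the metric.}

The tensors $\Omega^\theta$, $\Psi^\theta$ and $Q^\theta(Y):=|A^\theta_Y|^2$ on $M\times\TT^I$ are admissible and independent of $N$.
By Proposition~\ref{Prop:main} and Lemma~\ref{Lem:parameters}, for large $N$ there is an admissible metric $h^\theta_N$ with
$$\cR(h^\theta_N,N\Omega^\theta+\Psi^\theta)>Q^\theta\quad\text{on }M\times\TT^I.$$
Substituting $\theta_i=Ny^i_1$ in $h_N^\theta$ gives a smooth metric $h$ on $E$ over $M$.
Let $\widetilde g=g_\cF\oplus h$ with respect to the splitting $TM=T\cF\oplus\cH_N$.
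By Step 2 the leaves are minimal for $\widetilde g$, and \eqref{eq:Ricci} gives
$$r^{\widetilde g}=\Bigl(\cR(h^\theta_N,N\Omega^\theta+\Psi^\theta)-Q^\theta\Bigr)\Big|_{\theta_i=Ny^i_1}>0.$$
Hence $\widetilde g$ is the required metric.
\end{proof}

\end{document}
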